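# The QCD field strength correlator at N³LO: the $n_f^2$ and $n_f^3$ terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the terms quadratic and cubic in the number of flavours in the third-order (N³LO) correction to the gauge invariant field strength correlator. Both invariant functions are given for a general gauge group. The magnetic function is evaluated directly, and the electric one is derived from the non-abelian Bianchi identity. The same calculation reproduces the known flavour dependence at the lower orders. The N³LO terms proportional to $n_f^1$ and $n_f^0$ are not determined.

## 1 Introduction

Two gluon field strengths joined by a straight string in the adjoint representation form the gauge invariant correlator

$$g^2\mathcal D_{\mu\nu\lambda\omega}(z)=\langle F^a_{\mu\nu}(z)\,W^{ab}(z,0)\,F^b_{\lambda\omega}(0)\rangle,\qquad W={\cal P}e^{f^{abc}\int_0^1d\sigma\,z\cdot A^c(\sigma z)} .\tag{1.1}$$

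We work in Euclidean space, absorb the coupling into the gauge field and include $n_f$ massless quarks. Renormalisation is performed in the $\overline{\rm MS}$ scheme in $d=4-2\epsilon$ dimensions.

This function is the input of the stochastic vacuum model [2] and governs the ultrasoft dynamics of heavy quarkonia [3]. It can also serve to normalise gluon quasi-distributions on the lattice [4,5].

Its next-to-leading order was obtained by Eidemüller and Jamin [1], who found a large correction. Braun, Chetyrkin and Kniehl calculated the NNLO [4], and later the three-loop anomalous dimensions and the power corrections up to dimension four [5]. The third order is known for the analogous heavy-light quark correlator [6], but to our knowledge not for (1.1). Here we obtain its $n_f^3$ and $n_f^2$ terms. The former come from a chain of quark bubbles. The latter are non-abelian and include four-loop diagrams with a quark triangle attached to the string.

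Section 2 describes the calculation of the magnetic function and presents the results. Section 3 derives the electric function. In section 4 we compare with earlier work and summarise. The vertex, the separate contributions and the integrals are collected in three appendices.

## 2 Field strength correlator

Take $z$ along the time axis and put $B=F_{xy}$, $E_i=F_{0i}$. In terms of the functions $\mathcal D,\mathcal D_1$ of ref. [1], the two multiplicatively renormalised correlators [4] are

$$\begin{aligned}\langle BWB\rangle&=g^2(\mathcal D+\mathcal D_1)=\frac{N_Ag^2}{\pi^2z^4}\,C_B,\\ \langle E_xWE_x\rangle&=g^2\Big(\mathcal D+\mathcal D_1+z^2\frac{\partial\mathcal D_1}{\partial z^2}\Big)=-\frac{N_Ag^2}{\pi^2z^4}\,C_E,\end{aligned}\tag{2.1}$$

where $N_A$ is the number of gluons. We use

$$a=\frac{\alpha_s}{4\pi},\quad b=-\frac43T_Fn_fa,\quad L=\ln\frac{e^{2\gamma_E}\mu^2z^2}{4},\quad \hat L=L+\frac53,$$

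write $\bar x=1-x$ for any variable, and expand in $1/n_f$ at fixed $b$.

The gluon propagator with all quark bubbles is $D(p)=g^2w/p^2$, where $w=1/(1-b\ell)$ and $\ell=\ln(\mu^2/p^2)+5/3$. On each line we replace $w$ by $e^{u\ell}$ and restore the series by the rule $u^n\to n!\,b^n$. A Fourier transformation then gives the leading order in $1/n_f$,

$$C_B^{(0)}=(1-u)\,e(u)\,e^{u\hat L},\quad C_E^{(0)}=(1-u)^2e(u)\,e^{u\hat L},\quad e(u)=e^{-2\gamma_Eu}\frac{\Gamma(1-u)}{\Gamma(1+u)} .\tag{2.2}$$

At the next order in $1/n_f$ there are four classes of diagrams, which we evaluate in Landau gauge:

- a) corrections to the gluon propagator;
- b) products of two propagators;
- c) a three-gluon vertex with two legs on the commutator term of one field strength;
- d) a three-gluon vertex with one leg on the string.

In c) and d) the vertex is the sum of the tree vertex and the quark triangle.

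For class a) we write the propagator as $g_{MM}^2(p)/(p^2J^2)$, where $J$ is the ghost dressing function and $g_{MM}$ is the MiniMOM coupling. At $p=\mu$ the required terms of this coupling are [7]

$$\begin{aligned}\frac{a_{MM}}a=\frac1{1-\frac53b}&+aC_A\Big[\tfrac{169}{36}+\big(\tfrac{1583}{54}+6\zeta_3\big)b+\big(\tfrac{47965}{432}+37\zeta_3\big)b^2\Big]\\&+aC_F\Big[\big(\tfrac{55}4-12\zeta_3\big)b+\big(\tfrac{7001}{72}-78\zeta_3\big)b^2\Big].\end{aligned}\tag{2.3}$$

Its dependence on $t=\ln(\mu^2/p^2)$ follows from [8]

$$\frac{d\ln a}{d\ln\mu^2}=-b-aC_A\big(\tfrac{11}3+5b+\tfrac{79}{24}b^2\big)-aC_F\big(3b+\tfrac{11}4b^2\big).$$

By (2.2), at $L=0$ the powers $(t,t^2,t^3)$ transform into $(-1,0,4\zeta_3)$ for $C_B$ and into $(-2,2,4\zeta_3)$ for $C_E$. This yields all $C_F$ terms of the correlators, together with the following contributions in units of $aC_A$:

$$\begin{aligned}B:&\quad\tfrac{37}{36}+\big(\tfrac{73}{27}+6\zeta_3\big)b+\big(63\zeta_3-\tfrac{11849}{432}\big)b^2,\\ E:&\quad-\tfrac{95}{36}+\big(6\zeta_3-\tfrac{499}{54}\big)b+\big(45\zeta_3-\tfrac{17015}{432}\big)b^2 .\end{aligned}\tag{2.4}$$

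We denote everything else, including the ghost factor, by $aC_A\Delta_B$ and $aC_A\Delta_E$.

These remainders are renormalised by a variant of the method of refs. [9]. Each divergence comes from one large loop momentum $k$ and multiplies the $d$-dimensional leading order. In $d$ dimensions,

$$\ell=\frac1\epsilon\Big[6e^{\gamma_E\epsilon}\,\Gamma(1+\epsilon)\,{\rm B}(2-\epsilon,2-\epsilon)\,(\mu^2/k^2)^\epsilon-1\Big],$$

and the bare vacuum polarisation $\Pi$ obeys $1/(1+\Pi)=(1+b/\epsilon)w$.

We share the soft momentum equally between the two hard lines. Their propagators then have no first-order term in it, and the vertex is linear in $\Pi$. After angular averaging, the region $\ell<0$ contributes

$$\mathcal N\int_{-1/\epsilon}^0d\ell\;w\,\frac{r_0+r_\infty\Pi}{1+\Pi}=\frac{G(\epsilon)}b\ln\Big(1+\frac b\epsilon\Big)+\mathcal N\,\frac{r_0-r_\infty}\epsilon .\tag{2.5}$$

Here $r_0$ and $r_\infty$ are the angular averages with the tree vertex and with the triangle, and

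$$\mathcal N=\frac{\Gamma(4-2\epsilon)}{6\Gamma^3(2-\epsilon)\Gamma(1+\epsilon)},\qquad G=\mathcal Nr_\infty=\sum_nG_n\epsilon^n .$$

The rest of each diagram can be taken in four dimensions. It equals the finite part obtained by dropping the poles in the total variable $u$ of the loop. Minimal subtraction of (2.5) adds $\kappa\,C^{(0)}$ to it, where

$$\kappa=\lim_{\epsilon\to0}\frac{r_0-r_\infty}\epsilon+\sum_{n\ge0}\frac{(-b)^nG_{n+1}}{n+1}.\tag{2.6}$$

The anomalous dimension of $g^2C$ with respect to $\ln\mu^2$ is $aC_AG(-b)$.

For the magnetic correlator, appendix B gives $r_0=-2-\frac32\epsilon+O(\epsilon^2)$ and $r_\infty=-(1-2\epsilon)(2-\epsilon)/(1-\epsilon)$. Hence

$$G(\epsilon)=-\frac{(1-2\epsilon)\,\Gamma(5-2\epsilon)}{12(1-\epsilon)\Gamma^3(2-\epsilon)\Gamma(1+\epsilon)}=-2+\tfrac{13}3\epsilon+\epsilon^2-4\zeta_3\epsilon^3+\dots\tag{2.7}$$

and $\kappa=-\frac16-\frac12b-\frac43\zeta_3b^2$. The contributions to $\Delta_B$ at $\hat L=0$ are:

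| | $1$ | $b$ | $b^2$ |
|---|---|---|---|
| products (B.1) | $\frac{27}4$ | $\frac32$ | $\frac{111}4+\frac43\zeta_3$ |
| two-point terms (B.7) | $\frac12$ | $-5+8\zeta_3$ | $-\frac{37}3-36\zeta_3+24\zeta_4$ |
| string term (B.4) | $4+8\zeta_2$ | $\frac{16}3-\frac{64}3\zeta_2-32\zeta_3$ | $\frac{70}3+12\zeta_2+116\zeta_3+48\zeta_4$ |
| $\kappa C_B^{(0)}$ | $-\frac16$ | $-\frac13$ | $\frac12-\frac43\zeta_3$ |
| $\Delta_B$ | $\frac{133}{12}+8\zeta_2$ | $\frac32-\frac{64}3\zeta_2-24\zeta_3$ | $\frac{157}4+12\zeta_2+80\zeta_3+72\zeta_4$ |

Other scales follow from the renormalisation group. With $w_L=1/(1-bL)$,

$$\Delta(\hat L,b)=w_{\hat L}^2\,\Delta(0,bw_{\hat L})+C^{(0)}\int_0^{\hat L}dL'\,w_{L'}\,G(-bw_{L'}).\tag{2.8}$$

For $\Delta_E$, which is derived in section 3, the last term is absent.

Adding (2.2) and (2.4), we arrive at our main result. At $L=0$,

$$\boxed{\begin{aligned}C_B={}&1+\tfrac23b-\tfrac59b^2+\big(4\zeta_3-\tfrac{100}{27}\big)b^3+aC_F\Big[\big(\tfrac{43}4-12\zeta_3\big)b+\big(\tfrac{3113}{72}-42\zeta_3\big)b^2\Big]\\&+aC_A\Big[\tfrac{79}9+8\zeta_2+\big(\tfrac{781}{27}+\tfrac{16}3\zeta_2-18\zeta_3\big)b+\big(\tfrac{121061}{1296}-28\zeta_2+23\zeta_3+72\zeta_4\big)b^2\Big],\\[4pt]C_E={}&1-\tfrac13b-\tfrac{17}9b^2+\big(4\zeta_3-\tfrac{55}{27}\big)b^3+aC_F\Big[\big(\tfrac{31}4-12\zeta_3\big)b+\big(\tfrac{305}{72}-6\zeta_3\big)b^2\Big]\\&+aC_A\Big[\tfrac{28}9+8\zeta_2+\big(\tfrac{311}{54}-\tfrac{32}3\zeta_2-18\zeta_3\big)b+\big(\tfrac{14881}{432}-24\zeta_2+81\zeta_3+72\zeta_4\big)b^2\Big].\end{aligned}}\tag{2.9}$$

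The $b^3$ and $ab^2$ terms are the complete $n_f^3$ and $n_f^2$ parts of the N³LO correction. Solving (2.1) for the purely non-abelian function gives, again at $L=0$,

$$\mathcal D=\frac{N_A}{\pi^2z^4}\,aC_A\Big[\tfrac32+\tfrac{37}{36}b-\big(\tfrac{2101}{162}+10\zeta_2+2\zeta_3\big)b^2\Big].\tag{2.10}$$

## 3 Electric correlator from the Bianchi identity

Moving the end point of the string inserts a field strength along it. The Bianchi identity therefore relates the two-point functions to a three-point function [2]:

$$\langle E_xWE_x\rangle=\Big(1+z^2\frac\partial{\partial z^2}\Big)\langle BWB\rangle+z^2\int_0^1d\sigma\,\sigma\,f^{abc}\langle E^a_x(z)B^b(0)E^c_y(\sigma z)\rangle .\tag{3.1}$$

This holds for the bare quantities, with strings implied in the last term. At our order these strings drop out, because $\langle F\,A_0\rangle$ vanishes on the line.

We set $z=1$, label the three points $(t_1,t_2,t_3)=(1,0,\sigma)$, and write the last correlator as $2N_Ag^2aC_A\,\tau/(\pi^2P^2)$ with $P=t_{12}t_{13}t_{32}$. The polarisations to be inserted in the vertex of appendix A are

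$$e_1=p_{10}\hat x-p_{1x}\hat t,\qquad e_2=p_{2x}\hat y-p_{2y}\hat x,\qquad e_3=p_{30}\hat y-p_{3y}\hat t .$$

On averaging over the momenta, $n_1n_2n_3$ vanishes and $(e_3\!\cdot\! e_1)n_2$ becomes $-4S^2\alpha_1\alpha_2\alpha_3$. The structures $(e_1\!\cdot\! e_2)n_3$ and $(e_2\!\cdot\! e_3)n_1$ give the same factor times $1+t_{13}\partial_{t_1}$ and $1-t_{13}\partial_{t_3}$, respectively. With $\Psi$ from appendix C,

$$\frac\tau{P^2}=\frac{\Psi[\rho_1+\rho_2+\rho_3]}{P^2}+t_{13}\Big(\partial_{t_1}\frac{\Psi[\rho_3]}{P^2}-\partial_{t_3}\frac{\Psi[\rho_1]}{P^2}\Big)-\frac2{\sigma^3}\,C_B^{(0)}(z)\,C_B^{(0)}(\sigma z).\tag{3.2}$$

The last term comes from the commutator in $B$.

On the part $\rho$ common to all $\rho_i$ we use $\partial_{t_1}-\partial_{t_3}=-6+2\partial_L-(1+\sigma)\partial_\sigma$. In the remaining part we integrate by parts in $v_{ij}=S\alpha_i\alpha_j$, which replaces $t_{ij}^2v_{ij}$ by $1+v_{ij}\partial/\partial v_{ij}$. All $\varphi_i$ then cancel, and this part adds to $\tau$

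$$-\tfrac12b+b^2\Big\{2-\Psi\big[\tfrac12\textstyle\sum\lambda_i+2\alpha_2+\bar\sigma\alpha_3-\bar\sigma\alpha_1/\sigma\big]\Big\}.$$

Inserting (C.2)–(C.4), we find $\tau=-1+b\tau_1+b^2\tau_2$ at $\hat L=0$, where

$$\begin{aligned}\tau_1={}&2U\ln\sigma+2U'\ln\bar\sigma+\frac2\sigma-\frac32+2\sigma,\\ \tau_2={}&4U\ln^2\sigma+4U'\ln^2\bar\sigma+\frac{4(1-2\sigma)}{\sigma^2\bar\sigma}\ln\sigma\ln\bar\sigma+\Big(\frac4\sigma+\frac1{\bar\sigma}-9+5\sigma+\sigma^2\Big)\ln\sigma\\&+\Big(-\frac1{\sigma^2}+\frac3\sigma+8+3\sigma-\sigma^2\Big)\ln\bar\sigma-\frac1\sigma+\frac52-\sigma,\end{aligned}\tag{3.3}$$

with $U=\sigma\bar\sigma-1/\bar\sigma$ and $U'=\bar\sigma^2(1+\sigma+\sigma^2)/\sigma^2-1$. We cut the integral in (3.1) at a distance $\eta$ from both ends and drop powers and logarithms of $\eta$. Its finite part is

$${\rm FP}\!\int_0^1\frac{\tau\,d\sigma}{\sigma\bar\sigma^2}=1-\tfrac52b-\big(\tfrac{21}2+10\zeta_2\big)b^2 .\tag{3.4}$$

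The end regions must be treated in $d$ dimensions. There two field strengths, a distance $t$ apart, propagate in the soft field of the third. The form factors in (A.1) belonging to the soft leg and to the hard legs become

$$g_0^2F_s=1+(1-\epsilon)\Pi,\qquad g_0^2F_h=1+\Big(1-\epsilon-\frac\epsilon{4(1-\epsilon)}\Big)\Pi .$$

In a static background, the short-distance coefficients are $C_A\int_ke^{ik_0t}D^2(k)$ times

$$F_sk_0^2+2F_hk_x^2\quad(\sigma\to0),\qquad\quad F_sk_x^2+2F_hk_0^2\quad(\sigma\to1).\tag{3.5}$$

The first coefficient multiplies the leading electric correlator. The second multiplies the magnetic one at distance $1-t/2$, since time reflection excludes a first-order correction about the midpoint. In four dimensions (3.5) reproduces both limits of (3.3), which checks $\tau_2$.

Expanding the weight $\sigma$ and the distance $1-t/2$ to first order in $t$, the two logarithmic divergences combine into the leading electric correlator times

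$$C_A\int dt\,t\int_ke^{ik_0t}D^2(k)\,(2F_h-F_s)(k_x^2-k_0^2).\tag{3.6}$$

The angular average of $1-k_x^2/k_0^2$ is 2. In the notation of (2.5), $r_0=2$ and $r_\infty=(1-2\epsilon)(2-\epsilon)/(1-\epsilon)$. This cancels the magnetic $r_\infty$ exactly, so $g^2C_E$ has no anomalous dimension at this order in $1/n_f$. Eq. (2.6) gives the constant $-\frac43+\frac12b+\frac43\zeta_3b^2$.

In four dimensions the integrand of (3.6) is $4(1-u)e(u)t^{2u-1}/(1+u)$, to be weighted with $w+\frac32bw^2$. The weight $bw^2$ means $u^n\to(n+1)!\,b^{n+1}$. The finite part of the integral over $t<\eta$ is $-4-2b+(4+\frac83\zeta_3)b^2$. Altogether, at $\hat L=0$,

$$\begin{aligned}\Delta_E&=(1-\partial_L)\Delta_B-2\,{\rm FP}\!\int_0^1\frac{\tau\,d\sigma}{\sigma\bar\sigma^2}+C_E^{(0)}\Big[-\tfrac{16}3-\tfrac32b+(4+4\zeta_3)b^2\Big]\\&=\tfrac{23}4+8\zeta_2-\big(\tfrac{25}6+\tfrac{112}3\zeta_2+24\zeta_3\big)b+\big(\tfrac{187}4+96\zeta_2+156\zeta_3+72\zeta_4\big)b^2 .\end{aligned}\tag{3.7}$$

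## 4 Discussion

No earlier result for the correlator entered our calculation, so the lower orders provide checks. At order $a$, eqs. (2.9) and (2.10) agree with ref. [1]. For $SU(3)$, the flavour dependent coefficients of $a^2$ in (2.9) are

$$\begin{aligned}C_B:&\quad\big(-\tfrac{1820}{27}-\tfrac{16}9\pi^2+\tfrac{140}3\zeta_3\big)n_f-\tfrac{20}{81}n_f^2,\\ C_E:&\quad\big(-\tfrac{497}{27}+\tfrac{32}9\pi^2+\tfrac{140}3\zeta_3\big)n_f-\tfrac{68}{81}n_f^2 .\end{aligned}$$

They agree with eq. (5.6) of ref. [5] once the renormalisation group factor of that paper is restored. This comparison tests all four classes of diagrams, including the quark triangle.

The anomalous dimensions reproduce the $n_f^{k-1}a^k$ terms of ref. [5] for $k\le3$. The function (2.7) itself is not new. Up to a sign, $aC_AG(-b)$ is the anomalous dimension found by Grozin and Neubert for the chromomagnetic operator of HQET [10].

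The new coefficients of $a^3$ for $SU(3)$ at $L=0$ are

$$\begin{aligned}C_B:&\quad\big(\tfrac{48655}{324}-\tfrac{56}9\pi^2+\tfrac{52}9\zeta_3+\tfrac{16}{15}\pi^4\big)n_f^2+\big(\tfrac{800}{729}-\tfrac{32}{27}\zeta_3\big)n_f^3\approx199.6\,n_f^2-0.327\,n_f^3,\\ C_E:&\quad\big(\tfrac{47083}{972}-\tfrac{16}3\pi^2+\tfrac{940}9\zeta_3+\tfrac{16}{15}\pi^4\big)n_f^2+\big(\tfrac{440}{729}-\tfrac{32}{27}\zeta_3\big)n_f^3\approx225.3\,n_f^2-0.821\,n_f^3 .\end{aligned}\tag{4.1}$$

Substituting $n_f\to n_f-33/2$ in the cubic terms would predict $n_f^2$ coefficients of about 16 and 41. The large-$\beta_0$ approximation thus accounts for less than a fifth of the true values at this scale.

In summary, we have obtained the two highest powers of $n_f$ in both field strength correlators, one order beyond the existing results. The two lower powers of $n_f$ remain unknown, so (4.1) should not be used as an estimate of the full N³LO correction.

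## Appendix A: The three-gluon vertex

We write the cubic term of the effective action as $\frac i6f^{abc}V\,A^aA^bA^c$. Let $e_1,e_2$ be transverse, and put

$$n_1=e_1\!\cdot\!p_2,\quad n_2=e_2\!\cdot\!p_3,\quad n_3=\tfrac12e_3\!\cdot\!(p_1-p_2),\quad m=\tfrac12e_3\!\cdot\!p_3 .$$

Give the quark line opposite to vertex $i$ the Feynman parameter $\alpha_i$, and let $M=\sum_{\rm cyc}\alpha_1\alpha_2p_3^2$. After taking the trace, one partial integration in the $\alpha_i$ cancels the bubble terms and leaves

$$\begin{aligned}V={}&-\frac2{g_0^2}\sum_{\rm cyc}(e_1\!\cdot\!e_2)n_3+\frac{4T_Fn_f}{(4\pi)^{d/2}}\int d^2\alpha\,\bigg\{\frac{2\Gamma(\epsilon)}{M^\epsilon}\Big[\sum_{\rm cyc}(e_1\!\cdot\!e_2)n_3(\alpha_3-1+\epsilon)+m(\alpha_2-\alpha_1)\,e_1\!\cdot\!e_2\Big]\\&+\frac{\Gamma(1+\epsilon)}{M^{1+\epsilon}}\Big[4\alpha_1\alpha_2n_1n_2\big(\alpha_3n_3+(\alpha_2-\alpha_1)m\big)-m\,e_1\!\cdot\!e_2\,(\alpha_1p_2^2-\alpha_2p_1^2)\Big]\bigg\}.\end{aligned}\tag{A.1}$$

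In four dimensions we attach the three free propagators and represent each form factor as $\int d^3T\,\rho\,e^{-\sum T_ip_i^2}$. The substitution $T_i=s\alpha_j\alpha_k$ puts the Feynman integrals in this form. Each $1/p_i^2$ then integrates the density over $T_i$, and additive constants are fixed at $p_i=0$.

Set $1/(4T_i)=S\alpha_i$, $l_i=\ln\alpha_i$, $\lambda=\hat L-\gamma_E-\ln S$ and $\lambda_i=\lambda-l_i$. The densities are

$$\begin{gathered}-2\!\int\!\ln\frac M{\mu^2}\to\lambda+\tfrac43,\qquad-6\!\int\!(\alpha_3-\tfrac13)\ln M\to\alpha_3-\tfrac13,\qquad\int\!\frac{\alpha_1\alpha_2\alpha_3}M\to\frac1{24S},\\ \int\!\frac{\alpha_1p_2^2}M\to-\frac{\alpha_2l_3}{\bar\alpha_3},\qquad\int\!\frac{\alpha_1\alpha_2}M\to-\frac{l_3}{8S\bar\alpha_3},\qquad\int\!\frac{\alpha_1\alpha_2(\alpha_2-\alpha_1)}M\to\frac{(\alpha_1-\alpha_2)(l_3+\bar\alpha_3)}{24S\bar\alpha_3^2}.\end{gathered}$$

The renormalised vertex therefore becomes

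$$\begin{aligned}g^2V\to{}&-2\sum_{\rm cyc}(e_1\!\cdot\!e_2)n_3\big[1-b(\lambda-\tfrac12\alpha_3)\big]-\frac b{2S}n_1n_2n_3\\&-bm(\alpha_2-\alpha_1)\Big[e_1\!\cdot\!e_2\Big(1+\frac{3l_3}{\bar\alpha_3}\Big)-n_1n_2\frac{l_3+\bar\alpha_3}{2S\bar\alpha_3^2}\Big].\end{aligned}\tag{A.2}$$

A bubble on line $i$ multiplies by $b\,\ell(p_i)$. On a density this acts as $b(\lambda_i+R_i)$, with

$$R_i\rho=\int_0^1\frac{d\xi}{1-\xi}\,[\rho(\xi T_i)-\rho(T_i)] .$$

Writing $\varphi_i=\alpha_il_i/\bar\alpha_i$, we have

$$R_i\lambda_i=-\zeta_2,\quad R_i\lambda={\rm Li}_2(\bar\alpha_i)-\zeta_2,\quad R_iS^{-1}=\varphi_i/S,\quad R_i\alpha_j=(\alpha_j-\delta_{ij})\varphi_i .$$

Let $\Upsilon=\sum(\lambda_i+\varphi_i)$. With all bubbles included through order $b^2$, the coefficient of $n_1n_2n_3$ is $-(b+b^2\Upsilon)/(2S)$, and that of $-2(e_j\!\cdot\!e_k)n_i$ is

$$\begin{gathered}\rho_i=\rho+\tfrac12b\,\alpha_i+\tfrac12b^2(\alpha_i\Upsilon-\varphi_i),\qquad\rho=1+b\rho^{(1)}+b^2\rho^{(2)},\\ \rho^{(1)}=\sum\lambda_i-\lambda,\qquad\rho^{(2)}=\sum_{i\le j}\lambda_i\lambda_j-\lambda\sum\lambda_i-\sum{\rm Li}_2(\bar\alpha_i).\end{gathered}\tag{A.3}$$

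The Fourier transform of a density is $(64\pi^4)^{-1}\int dS\,d^2\alpha\,\rho\,e^{-SQ}$, with $Q=\sum_{i<j}\alpha_i\alpha_jt_{ij}^2$. Momentum components transverse to the string are Gaussian, with covariance $2S(\alpha_i\delta_{ij}-\alpha_i\alpha_j)$.

## Appendix B: Separate contributions to $\Delta_B$

In classes c) and d) we remove the longitudinal parts of the propagators with the Ward identity

$$V(e_1,e_2,p_3)=e_1\!\cdot\!\big[\pi_1/D(p_1)-\pi_2/D(p_2)\big]\!\cdot\!e_2,$$

where $\pi_i$ is the transverse projector. This leaves Feynman gauge numerators, further products of two propagators, and one ghost-like loop.

**Products.** Put $h=1/(2+2u)$ and $h'=1/(2+2u')$. On the string, the transverse and longitudinal components of the Landau propagator are $1-h$ and $3h$ times the scalar propagator. The products sum to

$$e(u)e(u')\Big[(1-h)(1-h')+\frac{3(1-u)}{u'(1+u')(1-2u')}+2(h+h'-hh')-\frac{2(1-u)}{u'(1+u')}\Big].\tag{B.1}$$

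The four terms are the contraction of two commutators, the string self-energy, and the Ward terms of c) and d). Their ultraviolet residue is $r_0=r_\infty=d-3$.

**Ghost loop.** One has

$$J-1=\frac{3aC_A\,e^{u\ell}}{2u(1-u^2)(2-u)},\tag{B.2}$$

with residue $(d-1)/d$. The ghost-like Ward term is $2(J-1)/(d-1)$. Together with $J^{-2}$, it multiplies the exchanged propagator by $1-\frac43(J-1)$ in four dimensions.

**Class c).** Let lines 1 and 3 end on the commutator, and put $u=u_1+u_3$. At $\ell(p_2)=0$ their one-loop integral is

$$I=\frac{e(u_1)e(u_3)}{e(u)\,u(1-u)}.$$

The antisymmetrised quark trace reduces to $-4(p_2\wedge e_2)\,k_1\!\cdot\!k_2$. Here $k_i$ is the quark momentum opposite to vertex $i$, and the scalar product runs over the $d-2$ directions orthogonal to $p_2$ and $e_2$.

Let $K$ be the two-loop integral with this numerator, after subtraction of the vertex counterterm. The triangle rule [11] gives

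$$6(1-u)K=I+\Big\{\partial_{u_3}\Big[(1-u_3)\Big(\frac1{2-u}-\frac{u_3}{u_1}\Big)I\Big]+(1\leftrightarrow3)\Big\},$$

$$K=-\frac1{2u^2}-\frac7{12u}-\frac{17}{24}+\Big(\frac{\zeta_3}2-\frac{41}{48}\Big)u+\dots\tag{B.3}$$

The two ends together contribute $-3I+6bK$.

**Class d).** Here $e_3=\hat t$, and only $e_1\!\cdot\!e_2\to-4S\alpha_1\alpha_2$ and $n_1n_2\to8S^2\alpha_1\alpha_2\alpha_3$ survive. The terms with $\Upsilon$ cancel between them. Since $n_3=-\frac i2(\partial_{t_1}-\partial_{t_2})$ and $m=-\frac i2\partial_{t_3}$, the string integral splits into end-point terms and the finite term

$$2(3-2\partial_L)\,Y\big[\rho-\tfrac12b^2\varphi_3\big].\tag{B.4}$$

The functional $Y$ is evaluated in appendix C.

Each end point gives the loop integral of lines 1 and 3 with numerator $-(p_1\!\cdot\!p_2/p_2^2)F_a-\frac13p_{1\perp}^2F_b$, where $\perp$ refers to $p_2$. From (A.2),

$$F_a\to1+b\big(\tfrac12-\lambda+\tfrac32l_3\big)-b\alpha_2\Big(1+\frac{3l_3}{\bar\alpha_3}\Big),\qquad F_b\to\frac b{4S}\Big[-\frac{l_3}{\bar\alpha_3}+2\alpha_2\frac{l_3+\bar\alpha_3}{\bar\alpha_3^2}\Big].$$

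In the terms without the factor $\alpha_2$ we use $l_3=\lambda-\lambda_3$ and symmetrise in $1\leftrightarrow3$. They then reduce to $I$ and $K$, and the two ends give

$$I+b\Big\{K+\frac I3-\frac32\Big[\partial_{u_3}\frac{(1-u_1)I}{2-u}+(1\leftrightarrow3)\Big]\Big\}+2b\,(F_0+bF_1).\tag{B.5}$$

The constants $F_0,F_1$ come from the terms with $\alpha_2$, which converge. In position space these carry the weight $\alpha_1/(\alpha_2\bar\alpha_2^2)$ and combine to $-b\alpha_2\chi$. With $\alpha=\alpha_3$ and $l=\ln\alpha$, we have $\chi=1/\bar\alpha+(3-2\alpha)l/\bar\alpha^2$ and

$$\begin{aligned}F_0&=\int_0^1d\alpha\,(l+\bar\alpha)\chi=4\zeta_3-1,\\ F_1&=\int_0^1d\alpha\Big\{\frac{l+\bar\alpha}{\bar\alpha^2}\big[\alpha l+(3-2\alpha){\rm Li}_2(\bar\alpha)\big]-(\theta_1+\theta_2)\chi\Big\}=12\zeta_4-2\zeta_3-\tfrac{34}3 .\end{aligned}\tag{B.6}$$

The first term of $F_1$ is due to $R_3$. The functions $\theta_1$ and $\theta_2$ are due to $\lambda_1+\lambda_3$ and to $R_1$, the latter being moved onto the weight:

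$$\begin{aligned}\theta_1&=\int_0^{\bar\alpha}\frac{\alpha_1d\alpha_1}{\bar\alpha_2^2}\ln\frac{\alpha_2^2\bar\alpha_2^2}{\alpha_1\alpha}=-(l+\bar\alpha)\ln\bar\alpha-{\rm Li}_2(\bar\alpha)+\tfrac12l^2-3\alpha l-2\bar\alpha,\\ \theta_2&=\int_0^{\bar\alpha}\frac{d\alpha_1}{\alpha_1}\int_0^1d\xi\,\frac{\omega(\xi\alpha_1)-\omega(\alpha_1)}{1-\xi}=l^2-\frac{l^2}{\bar\alpha^2}-\alpha-\alpha l-\frac{2\alpha l}{\bar\alpha}.\end{aligned}$$

Here $\omega(q)=q^2/[(q+\alpha_2+\alpha)(q+\alpha)^2]$.

**Sum of the two-point terms.** The ghost loop, class c) and the end points of d) multiply the exchanged propagator by $1+aC_A\Lambda$. The table lists their finite parts at $\ell=0$. It also lists their residues, obtained by expanding the $d$-dimensional Feynman integrals at small $p_2$.

| | $1$ | $b$ | $b^2$ | $r_0$ | $r_\infty$ |
|---|---|---|---|---|---|
| ghost | $-\frac12$ | $-\frac54$ | $-\frac54$ | $-\frac{2(d-2)}d$ | $-\frac{2(d-2)}d$ |
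| c) | $-3$ | $-\frac{41}4$ | $-\frac{113}4+12\zeta_3$ | $-3$ | $-\frac{2(3-2\epsilon)(1-\epsilon)}{2-\epsilon}$ |
| ends of d) | $1$ | $-3+8\zeta_3$ | $-\frac{79}3-2\zeta_3+24\zeta_4$ | $1$ | $\frac1{1-\epsilon}$ |

The contribution to $\Delta_B$ is

$$w\Big[w\,\Lambda(bw)-\int_0^\ell d\ell'\,\big(3w+\tfrac92bw^2\big)\Big],\qquad(\ell,\ell^2,\ell^3)\to(-1,0,4\zeta_3).\tag{B.7}$$

## Appendix C: Collinear integrals

Let $s_1=t_{23}$, $s_2=t_{31}$, $s_3=t_{12}$, so that $P=s_1s_2s_3$. Put $X_i=s_i^2$, $L_i=\ln X_i$, $\mathcal L=\sum L_i$ and $\varsigma_i=s_i^3/P$. We define

$$\Phi[\rho]=\int dS\,d^2\alpha\,\rho\,e^{-SQ},\quad f[\rho]=\Phi[S\alpha_1\alpha_2\rho],\quad\Psi[\rho]=P^2\Phi[S^2\alpha_1\alpha_2\alpha_3\rho],\quad Y=\int_0^1d\sigma\,f,$$

and set $\hat L=0$. A primed sum includes the term with $\sigma\leftrightarrow\bar\sigma$.

**Powers of $Q$.** On the line, $\sum s_i\,\partial Q/\partial\alpha_i=-P$ is constant. Repeated partial integration therefore reduces any polynomial times a power of $Q$ to Beta integrals over the edges of the simplex. With $N=e^{-\gamma_Eu}\Gamma(1-u){\rm B}(1+u,1+u)$,

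$$\begin{aligned}\Phi[e^{u\lambda}]&=\frac N{uP}\sum s_iX_i^u,\\ f[e^{u\lambda}]&=\frac N{uP^2}\Big[\frac12-\frac1{3+2u}-uP-{\sum}'\sigma^{2+2u}\Big(\frac12-\frac\sigma{3+2u}\Big)\Big],\end{aligned}\tag{C.1}$$

$$\begin{aligned}\Psi[e^{u\lambda}]&=N\sum X_i^u\Big(1-\frac{2\varsigma_i}{3+2u}\Big),\\ \Psi[\alpha_i]&=\frac2{15}+\frac{\varsigma_i}5+L_i\Big(\frac{\varsigma_i}3-\frac{\varsigma_i^2}{10}\Big)-\sum_{j\ne i}L_j\varsigma_j\Big(\frac16+\frac{s_j}{10s_k}\Big),\end{aligned}\tag{C.2}$$

where $k$ is the third index.

**The functions $\Psi$.** In the variables $v_{ij}$, the measure of $\Psi$ is $P^2d^3v\,e^{-\sum v_{ij}t_{ij}^2}$. The quantities $\nu_i=\lambda-l_j-l_k$ are thus independent, with mean $L_i$ and variance $\zeta_2$. In terms of them,

$$\rho^{(1)}=\tfrac12\big(\lambda+\textstyle\sum\nu_i\big),\qquad\rho^{(2)}=\tfrac34\lambda^2+\tfrac54\sum\nu_i^2-\tfrac12\sum_{i<j}\nu_i\nu_j-\sum H(\alpha_i),$$

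with $H(\alpha)=\ln^2\alpha+{\rm Li}_2(\bar\alpha)$.

For the last term put $\alpha_1=\bar\alpha_3r$, $q=r\bar r+(r-\sigma)^2$ and $\xi=r\bar r/q$. We integrate over $\alpha_3$ and then remove the dilogarithm by a partial integration in $r$:

$$\begin{aligned}\Psi[H(\alpha_3)]&=P^2\int_0^1\frac{dr}{q^2}\Big[\zeta_2-(1+\bar\xi^{-2})\,{\rm Li}_2(1-1/\xi)+\frac{1+\bar\xi}{\bar\xi^2}\ln\xi\Big]\\&=\zeta_2+\tfrac29+\Big(4-\frac2{3P}\Big)\ln|\sigma|\ln|\bar\sigma|+{\sum}'\sigma\ln|\sigma|\Big(4-\frac{6+3\sigma-2\sigma^2}{9P}\Big).\end{aligned}$$

This holds for all real $\sigma$, so permuting the points also gives $\Psi[H(\alpha_1)]$ and $\Psi[H(\alpha_2)]$. We obtain

$$\Psi\big[\textstyle\sum\lambda_i\big]=\displaystyle\sum L_i(2-\varsigma_i)-1,\qquad\Psi[\rho^{(1)}]=-\frac13+2{\sum}'\Big(1+\frac{\sigma^2}{3\bar\sigma}\Big)\ln\sigma,\tag{C.3}$$

$$\Psi[\rho^{(2)}]=\frac4{3P}\ln\sigma\ln\bar\sigma+{\sum}'\Big[4\Big(1+\frac{\sigma^2}{3\bar\sigma}\Big)\ln^2\sigma-\frac23\ln\sigma\Big].\tag{C.4}$$

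**The integrals $Y$.** For arbitrary $X_i$, the triangle integral has a representation through three Bessel functions [12]. With $\eta_i=\delta_j+\delta_k-\delta$, it takes the form

$$\Phi\big[e^{\sum\delta_i\lambda_i-\delta\lambda}\big]=\frac{e^{-\gamma_E\sum\delta_i}\prod X_i^{\eta_i/2}}{\Gamma(1+\sum\delta_i-2\delta)}\;\mathcal T(\eta_1,\eta_2,\eta_3;\delta).$$

The function $\mathcal T$ depends on $\eta_i$ only through the index of the Bessel function $K_{\eta_i}$, and is therefore even in each $\eta_i$. Expanding to second order eliminates the products of different logarithms:

$$\Phi[\rho^{(1)}]=\Phi[\mathcal L-\lambda],\qquad\Phi[\rho^{(2)}]=\Phi\Big[\sum{\rm Li}_2(1-1/\alpha_i)+\tfrac32\lambda^2-2\lambda\mathcal L+Z\Big],$$

where $Z=\mathcal L^2-\frac12\sum_{i<j}L_iL_j+\frac92\zeta_2$. We apply $f=-\partial\Phi/\partial X_3$ before returning to the line. All terms are then given by (C.1), except those depending on a single $\alpha_i$.

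For a function $j(\alpha_3)$, substitute $\sigma=r-k\sqrt{r\bar r}$, so that $Q=\bar\alpha_3r\bar r(1+\alpha_3k^2)$. For $j(\alpha_1)$, substitute $\alpha_3\sigma=\bar\alpha_1q/(1+q)$ and $\sigma=(q+s)/(1+q)$, so that $Q=\bar\alpha_1(qs+\alpha_1)/(1+q)^2$. With $A=\int_0^{\sqrt\alpha}dk\,\ln k/(k^2-1)$, the remaining two integrations give

$$Y[j(\alpha_3)]=\int_0^1d\alpha\,j\Big(\frac{2\bar\alpha A}{\sqrt\alpha}-\ln\alpha\Big),\qquad Y[j(\alpha_{1,2})]=\int_0^1d\alpha\,j\Big(\frac12+\frac{1+\alpha}{2\sqrt\alpha}\Big(\frac{\pi^2}4-A\Big)-\frac{\ln\alpha}4\Big).$$

The five terms of $Y[\rho^{(2)}]$ are

$$\begin{aligned}Y\big[\textstyle\sum{\rm Li}_2(1-1/\alpha_i)\big]&=-2\zeta_2-30\zeta_4,\\ \tfrac32Y[\lambda^2]&=\tfrac89+\tfrac{223}9\zeta_2+\tfrac{88}3\zeta_3+11\zeta_4,\\ -2Y[\lambda\mathcal L]&=\tfrac{16}9+\tfrac{16}9\zeta_2-\tfrac{208}3\zeta_3-\tfrac{104}3\zeta_4,\\ Y[Z]&=\tfrac{16}3-\tfrac{31}3\zeta_2+28\zeta_3+\tfrac{185}3\zeta_4,\\ \textstyle\int_0^1d\sigma\,\Phi[2\lambda-\tfrac32\mathcal L]&=-16\zeta_2+20\zeta_3 .\end{aligned}$$

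The values needed in (B.4) are therefore

$$\begin{gathered}Y[1]=\tfrac23+\tfrac43\zeta_2,\qquad Y[\rho^{(1)}]=\tfrac{16}9(1-\zeta_2-3\zeta_3),\\ Y[\rho^{(2)}]=8-\tfrac{16}9\zeta_2+8\zeta_3+8\zeta_4,\qquad Y[\varphi_3]=\tfrac{10}9-\tfrac49\zeta_2-\tfrac43\zeta_3,\end{gathered}\tag{C.5}$$

together with $\partial_L\rho^{(1)}=2$ and $\partial_L\rho^{(2)}=3\rho^{(1)}$.
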